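\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}(\lambda)}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\LdF}{\Lambda_{\mathsf{dF}}}
\newcommand{\Lzo}{\Lambda_{\mathsf{01}}}
\newcommand{\Llln}{\Lambda_{\mathsf{LLN}}}
\newcommand{\Lsuf}{\Lambda_{\mathsf{suff}}}
\newcommand{\Lnec}{\Lambda_{\mathsf{nec}}}
\newcommand{\Lloc}{\Lambda_{\mathsf{loc}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sym}{sym}

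\title{De Finetti's theorem and the zero-one law for\\
weighted exchangeable sequences on infinite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Finetti's theorem, the Hewitt--Savage zero-one law, and the law of large
numbers each have a weighted analogue, which may hold or fail depending on the
weight functions. Barber, Cand\`es, Ramdas and Tibshirani showed that each of
these three properties implies the next, and placed them between a sufficient
and a necessary condition. They asked which of the four resulting implications
can be reversed when the state space is infinite. We answer this question for
every infinite standard Borel space: the weighted law of large numbers is
equivalent to the weighted zero-one law, and the other three implications are
strict. We also characterize the weighted de Finetti property by an inequality
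involving two coordinates. This gives a weaker sufficient condition, which is
also necessary on finite spaces and for exponential tilts on $\R^d$. The main
tool is Alexandrov's inequality for permanents.
\end{abstract}

\section{Introduction}

By the theorems of \citet{dF} and \citet{HS}, infinite exchangeable sequences
are mixtures of i.i.d.\ sequences, and i.i.d.\ sequences give probability zero
or one to every permutation-invariant event. Together, these results identify
the i.i.d.\ distributions as the extreme points of the set of exchangeable
distributions.

In problems with distribution shift, symmetry often appears only after each
observation has been reweighted. A joint density may, for instance, have the
form
\[
\lambda_1(x_1)\cdots\lambda_n(x_n)\cdot g_n(x_1,\dots,x_n),
\]
with known positive functions $\lambda_i$ and an unknown symmetric function
$g_n$. This is \emph{weighted exchangeability}, studied by \citet{Lau} for binary
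variables and introduced to conformal prediction by \citet{TBCR}. The main
theorem of \citet{BCRT} compares three properties of an infinite sequence of
weights: a de Finetti representation implies a zero-one law, and a zero-one law
implies a law of large numbers. On a finite space, they show that all three are
equivalent to an explicit necessary condition. On an infinite space, their work
leaves open the following questions.
\begin{itemize}
\item[Q1.] Does the weighted law of large numbers imply the weighted zero-one law?
\item[Q2.] Does the weighted zero-one law imply the weighted de Finetti property?
\item[Q3.] Is their sufficient condition, or their necessary condition, sharp?
\end{itemize}
We show that the answer to Q1 is yes (Theorem \ref{thm:equiv}), and that the
answers to Q2 and to both parts of Q3 are no, on every infinite space (Theorem
\ref{thm:strict}). In particular, it is possible for all weighted i.i.d.\
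distributions to be extreme while other extreme points exist as well. We also
give two new criteria for the weighted de Finetti property (Theorems
\ref{thm:two} and \ref{thm:loc}).

\paragraph{Standing assumptions and notation.}
The space $\X$ is a complete separable metric space, and all sets and functions
are Borel. We write $P(f)=\int f\,dP$. For a distribution $Q$ on $\X^\infty$, we
write $X=(X_1,X_2,\dots)$ for a draw from $Q$, and $Q_n$ for the law of
$(X_1,\dots,X_n)$. The group $\Sc_n$ consists of the permutations of the positive
integers that fix every $i>n$, and $\Sc_\infty=\bigcup_n\Sc_n$. We set
$x^\sigma=(x_{\sigma(1)},x_{\sigma(2)},\dots)$. Finally, $\Ec_n$ is the
$\sigma$-algebra of $\Sc_n$-invariant events in $\X^\infty$, and
$\Ec_\infty=\bigcap_n\Ec_n$.

\section{Background on weighted exchangeability}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a sequence of functions
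$\lambda_i:\X\to(0,\infty)$. The definitions in this section are those of
\citet{BCRT}.\footnote{We cite results from that paper by their numbers in the
arXiv version.}

\begin{definition}[Weighted exchangeability]
A distribution $Q$ on $\X^\infty$ is \emph{$\lambda$-weighted exchangeable} if,
for every $n$, the measure
\[
d\Qb_n(x_1,\dots,x_n)=\frac{dQ_n(x_1,\dots,x_n)}{\lambda_1(x_1)\cdots\lambda_n(x_n)}
\]
is invariant under permutations of the coordinates.
\end{definition}

Let $\M$ be the set of measures $P$ on $\X$, finite or not, with
$0<P(\lambda_i)<\infty$ for all $i$. For $P\in\M$, let $P\circ\lambda_i$ be the
distribution with density $\lambda_i/P(\lambda_i)$ with respect to $P$. The
product $P\circ\lambda=\prod_{i\ge1}(P\circ\lambda_i)$ is $\lambda$-weighted
exchangeable, and is called \emph{$\lambda$-weighted i.i.d.}

\subsection{Three properties of the weights}

\paragraph{The weighted de Finetti property.}
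We write $\lambda\in\LdF$ if every $\lambda$-weighted exchangeable distribution
equals $\int(P\circ\lambda)\,d\mu(P)$ for some distribution $\mu$ on $\M$. Here
$\M$ carries the $\sigma$-algebra generated by the maps $P\mapsto P(A)$.

\paragraph{The weighted zero-one law.}
We write $\lambda\in\Lzo$ if $\Ec_\infty$ is trivial under $P\circ\lambda$ for
every $P\in\M$.

\paragraph{The weighted law of large numbers.}
For $i\le n$, define the weighted empirical distribution
\[
\widetilde P_{n,i}(A)=
\frac{\sum_{\sigma\in\Sc_n}\one{X_{\sigma(i)}\in A}\prod_{k=1}^n\lambda_k(X_{\sigma(k)})}
{\sum_{\sigma\in\Sc_n}\prod_{k=1}^n\lambda_k(X_{\sigma(k)})}.
\]
We write $\lambda\in\Llln$ if, for every $P\in\M$ and every $i\ge1$,
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\widetilde P_{n,i}(A)=(P\circ\lambda_i)(A)
\quad\text{almost surely under $P\circ\lambda$, for each $A\subseteq\X$.}
\end{equation}

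\subsection{Earlier results}

Let $\Lsuf$ be the set of $\lambda$ such that, for some
$\lambda_*:\X\to(0,\infty)$,
\begin{equation}\label{eq:suff}
\sum_{i=1}^\infty\frac{\inf_\X(\lambda_i/\lambda_*)}{\sup_\X(\lambda_i/\lambda_*)}=\infty.
\end{equation}
Let $\Lnec$ be the set of $\lambda$ such that, for all $P\in\M$ and all $A$ with
$P(A),P(A^c)>0$,
\begin{equation}\label{eq:nec}
\sum_{i=1}^\infty\min\{(P\circ\lambda_i)(A),(P\circ\lambda_i)(A^c)\}=\infty.
\end{equation}

\begin{theorem}[{\citealp[Theorems 4--6]{BCRT}}]\label{thm:known}
For any $\X$,
\begin{equation}\label{eq:chain}
\Lsuf\subseteq\LdF\subseteq\Lzo\subseteq\Llln\subseteq\Lnec.
\end{equation}
\end{theorem}

For $|\X|=2$, all five sets agree \citep{Lau}. For finite $\X$, \citet{BCRT}
prove that the last four agree. For infinite $\X$, they prove that
$\Lsuf\ne\Lnec$ and ask where the gaps lie. Subsequently, \citet{Tang} obtained
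approximate representations for finite sequences, leading to another proof of the
weighted de Finetti theorem under a condition of the form \eqref{eq:suff}.

The zero-one law for independent, non-identically distributed variables has a
longer history. \citet{AP} gave a necessary condition of the type \eqref{eq:nec},
proved that it is sufficient on finite spaces, and gave a stronger sufficient
condition on general spaces. See \citet[Section 3]{BV} for a treatment in the
language of ergodic theory. These works concern one product distribution at a
time. To separate the sets in \eqref{eq:chain}, we need examples that control all
$P\in\M$ at once.

Our main tool, an inequality of \citet{Alex}, is known from its role in the proof
of the van der Waerden conjecture by \citet{Ego}. Other estimates for permanents
have been used to prove finite de Finetti theorems; see \citet{Bob} and
\citet{HNW}.

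\section{Main results}

\subsection{Main theorems}

The theorems below are proved in Section \ref{sec:proofs}. The first reverses the
third inclusion in \eqref{eq:chain}. It does so for each base measure separately,
and it needs the law of large numbers at only one index.

\begin{theorem}[Equivalence of the two laws]\label{thm:equiv}
For any $\lambda$ and any $P\in\M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Ec_\infty$ is trivial under $P\circ\lambda$;
\item[(b)] \eqref{eq:lln} holds for every $i$;
\item[(c)] \eqref{eq:lln} holds for some $i$;
\item[(d)] some $X_i$ is independent of $\Ec_\infty$ under $P\circ\lambda$.
\end{enumerate}
In particular, $\Lzo=\Llln$.
\end{theorem}

Every product of mutually absolutely continuous distributions has the form
$P\circ\lambda$. For any such product, then, $\Ec_\infty$ is trivial as soon as it
is independent of $X_1$. Some assumption on the marginals is needed here, since
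$X_1$ could otherwise be constant.

The second theorem settles the remaining inclusions.

\begin{theorem}[Strict inclusions]\label{thm:strict}
If $\X$ is infinite, then
\[
\Lsuf\subsetneq\LdF\subsetneq\Lzo=\Llln\subsetneq\Lnec.
\]
\end{theorem}

Since the zero-one law does not characterize $\LdF$, we look for a property that
does. In an infinite exchangeable sequence, it is classical that
$\E[u(X_1)u(X_2)]\ge0$ for all bounded $u$. The weighted form of this inequality
is exactly what is required.

\begin{theorem}[Two-coordinate criterion]\label{thm:two}
We have $\lambda\in\LdF$ if and only if
\begin{equation}\label{eq:psd}
\E_Q\left[\frac{u(X_1)\,u(X_2)}{\lambda_1(X_1)\,\lambda_2(X_2)}\right]\ge0
\end{equation}
for every $\lambda$-weighted exchangeable distribution $Q$ on $\X^\infty$ and every
function $u$ with $|u|\le\min\{\lambda_1,\lambda_2\}$.
\end{theorem}

A local version of this criterion leads to a condition on the weights alone. Put
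$H_k=\lambda_1+\dots+\lambda_k$. Let $\Lloc$ be the set of $\lambda$ with the
following property: for every distribution $P$ on $\X$ and every $A$ with
$0<P(A)<1$, there exist $k\ge1$ and $K\subseteq\X$ such that
\begin{equation}\label{eq:loc}
P(K\cap A)>0,\qquad P(K\setminus A)>0,\qquad
\sum_{i=1}^\infty\frac{\inf_K(\lambda_i/H_k)}{\|\lambda_i/H_k\|_{L^\infty(P)}}=\infty.
\end{equation}
A term with infinite denominator is read as zero.

\begin{theorem}[Local sufficient condition]\label{thm:loc}
For any $\X$, we have $\Lsuf\subseteq\Lloc\subseteq\LdF$.
\end{theorem}

\subsection{Special cases: finite spaces and exponential tilts}

In two settings the local condition is also necessary. The next result is proved
in Appendix \ref{app:cases}.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item[(a)] If $\X$ is finite, then $\Lloc=\Lnec$.
\item[(b)] Let $\X=\R^d$ and $\lambda_i(x)=e^{\langle\theta_i,x\rangle}$. Then
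membership of $\lambda$ in any one of $\Lloc$, $\LdF$, $\Lzo$, $\Llln$, $\Lnec$ is
equivalent to the following condition: for some $k$, the convex hull of
$\theta_1,\dots,\theta_k$ contains $\theta_i$ for infinitely many $i$.
\end{enumerate}
\end{corollary}

By part (a), Theorem \ref{thm:loc} contains both the sufficient condition and the
finite-space theorem of \citet{BCRT}. In the setting of part (b), condition
\eqref{eq:suff} requires one value of $\theta_i$ to be repeated infinitely often,
because two of its terms can be positive only if the corresponding weights have a
bounded ratio. By contrast, part (b) shows for $d=1$ that the de Finetti property
holds when $\theta_i=(-1)^i/i$, and fails when $\theta_i=1/i$.

\subsection{Separating the conditions on an infinite space}\label{sec:examples}

Theorem \ref{thm:strict} rests on two constructions. Let $\X$ be infinite. Fix a
partition into nonempty Borel sets $\X_1,\X_2,\dots$ and points $z_j\in\X_j$. For
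$x\in\X_j$, we call $\pi(x)=j$ the \emph{label} of $x$.

\begin{proposition}\label{prop:threshold}
Fix $a>0$. For $x\in\X_j$, define
\[
\lambda_1(x)=\frac1j,\qquad
\lambda_i(x)=\begin{cases}1&j<i,\\ ai&j=i,\\ j^{-j}&j>i,\end{cases}
\qquad i\ge2.
\]
Then $\lambda\in\Lzo$ for every $a$, while $\lambda\in\LdF$ if and only if $a\le1$.
\end{proposition}

Call $\lambda$ and $\lambda'$ \emph{comparable} if there is a constant $C$ with
$C^{-1}\lambda_i\le\lambda'_i\le C\lambda_i$ for all $i$. The sequences in
Proposition \ref{prop:threshold} are all comparable, so the de Finetti property
is sensitive to bounded factors. The same is true of the zero-one law.

\begin{proposition}\label{prop:paths}
If $\X$ is infinite, there are comparable sequences $\lambda\in\Lzo$ and
$\lambda'\notin\Lzo$.
\end{proposition}

On the other hand, passing to a comparable sequence leaves $\M$ unchanged, and
changes each term in \eqref{eq:suff}, \eqref{eq:nec} and \eqref{eq:loc} by a factor
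of at most $C^4$. Hence
\begin{equation}\label{eq:stable}
\text{$\Lsuf$, $\Lloc$ and $\Lnec$ are closed under comparability.}
\end{equation}
This contrast yields the two outer strict inclusions in Theorem
\ref{thm:strict}. With the earlier results, the chain \eqref{eq:chain} is now
determined for every $\X$.
\begin{itemize}
\item \textbf{At most two points} \citep{Lau}:
$\Lsuf=\LdF=\Lzo=\Llln=\Lnec$.
\item \textbf{Larger finite spaces} \citep{BCRT}:
$\Lsuf\subsetneq\LdF=\Lzo=\Llln=\Lnec$.
\item \textbf{Infinite spaces} (Theorem \ref{thm:strict}):
$\Lsuf\subsetneq\LdF\subsetneq\Lzo=\Llln\subsetneq\Lnec$.
\end{itemize}

\section{Discussion}

Our positive results come from one observation. Whatever the weights, an extreme
weighted exchangeable distribution satisfies a reverse Cauchy--Schwarz inequality
(Lemma \ref{lem:reverse}), a form of the negative dependence seen in sampling
without replacement. If equality holds for the first two coordinates, then all
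coordinates are independent. Theorems \ref{thm:equiv}, \ref{thm:two} and
\ref{thm:loc} give three ways to force this equality.

We do not give an explicit test on the weights that decides membership in $\LdF$
or $\Lzo$ in all cases; the criterion in Theorem \ref{thm:two} is exact, but it
quantifies over distributions $Q$. Propositions \ref{prop:threshold} and
\ref{prop:paths} show that any such test must be sensitive to bounded factors, so
it cannot share the invariance \eqref{eq:stable} of the series conditions
considered here. It would also be useful to have a quantitative form of Lemma
\ref{lem:pair} below, which might extend the bounds of \citet{Tang} to unbounded
weights such as exponential tilts.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Basic properties}

\subsubsection{Permutations and ergodic components}

For $\sigma\in\Sc_\infty$, let
$R_\sigma(x)=\prod_i\lambda_i(x_{\sigma(i)})/\lambda_i(x_i)$. Then
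$R_{\sigma\tau}(x)=R_\sigma(x)R_\tau(x^\sigma)$. A distribution $Q$ is
$\lambda$-weighted exchangeable if and only if
\begin{equation}\label{eq:change}
\E_Q[F(X)]=\E_Q[F(X^\sigma)R_\sigma(X)]
\quad\text{for all $F\ge0$ and $\sigma\in\Sc_\infty$.}
\end{equation}
Indeed, for $F$ depending on finitely many coordinates this restates the
definition, and the general case follows by a monotone class argument. We record
three consequences; compare \citet[Propositions 5 and 7]{BCRT} and
\citet[Proposition 2.2]{Tang}.

First, the laws of the $X_i$ all have the same null sets. Second, if $I$ is finite
and $G$ depends only on coordinates outside $I$, then
\begin{equation}\label{eq:swap}
\E_Q\bigg[G\prod_{i\in I}\frac{u_i(X_i)}{\lambda_i(X_i)}\bigg]
\quad\text{is symmetric in the functions $(u_i)_{i\in I}$,}
\end{equation}
provided the integrand is nonnegative or integrable. Third, for bounded $F$,
\[
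\E_Q[F\mid\Ec_n]=\Gamma_nF(X),\quad\text{where}\quad
\Gamma_nF(x)=\frac{\sum_{\sigma\in\Sc_n}F(x^\sigma)R_\sigma(x)}{\sum_{\sigma\in\Sc_n}R_\sigma(x)}.
\]
To check this, take $B\in\Ec_n$, apply \eqref{eq:change} to
$\one{B}FR_{\sigma^{-1}}/\sum_{\tau\in\Sc_n}R_\tau$, and sum over
$\sigma\in\Sc_n$. The reverse martingale theorem then gives
\begin{equation}\label{eq:limit}
\Gamma_nF(X)\to\E_Q[F\mid\Ec_\infty]\quad\text{almost surely and in $L^1$.}
\end{equation}

We call $Q$ \emph{ergodic} if it is $\lambda$-weighted exchangeable and
$\Ec_\infty$ is trivial under $Q$. The following decomposition is standard
\citep[see][]{Dyn}. Appendix \ref{app:decomp} gives a short proof.

\begin{proposition}\label{prop:decomp}
Let $Q$ be $\lambda$-weighted exchangeable, and let $Q^\omega$,
$\omega\in\X^\infty$, be a regular conditional distribution of $X$ given
$\Ec_\infty$. Then $Q=\int Q^\omega\,dQ(\omega)$, and $Q^\omega$ is ergodic for
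$Q$-almost every $\omega$.
\end{proposition}

\subsubsection{A reverse Cauchy--Schwarz inequality}

Let $\phi_k=\min\{\lambda_1,\dots,\lambda_k\}$, and let $\U_k$ be the vector space
of functions $u$ for which $u/\phi_k$ is bounded. For $\lambda$-weighted
exchangeable $Q$, write
\[
\Qb_k(u_1,\dots,u_k)=\E_Q\bigg[\prod_{i=1}^k\frac{u_i(X_i)}{\lambda_i(X_i)}\bigg]
\]
whenever the integrand is nonnegative or integrable. This expression is symmetric
in its arguments, is finite and multilinear on $\U_k$, and satisfies
\begin{equation}\label{eq:consistent}
\Qb_k(u_1,\dots,u_{k-1},\lambda_k)=\Qb_{k-1}(u_1,\dots,u_{k-1}).
\end{equation}

For vectors $y_1,\dots,y_n\in\R^n$, let
$\per(y_1,\dots,y_n)=\sum_{\sigma\in\Sc_n}\prod_{i=1}^n(y_i)_{\sigma(i)}$.
Alexandrov's inequality \citep{Alex,Ego,vL} states that, if $y_1$ is any real
vector and $y_2,\dots,y_n$ have nonnegative entries, then
\begin{equation}\label{eq:alex}
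\per(y_1,y_2,y_3,\dots,y_n)^2\ge
\per(y_1,y_1,y_3,\dots,y_n)\,\per(y_2,y_2,y_3,\dots,y_n).
\end{equation}
(It is often stated for positive entries, and extends by continuity.)

\begin{lemma}\label{lem:reverse}
Let $Q$ be ergodic, let $k\ge2$, and let $w_3,\dots,w_k\in\U_k$ be nonnegative.
Put $B(u,v)=\Qb_k(u,v,w_3,\dots,w_k)$. If $v\in\{\phi_k,\lambda_k\}$ and
$B(v,v)\in(0,\infty]$, then
\[
B(u,u)\le\frac{B(u,v)^2}{B(v,v)}\quad\text{for all $u\in\U_k$.}
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k\in\U_k$ and $F(x)=\prod_{i\le k}u_i(x_i)/\lambda_i(x_i)$.
Identify each function $f$ with the vector $(f(X_1),\dots,f(X_n))$. By
\eqref{eq:limit} and ergodicity, almost surely
\[
\Gamma_nF(X)=\frac{\per(u_1,\dots,u_k,\lambda_{k+1},\dots,\lambda_n)}
{\per(\lambda_1,\dots,\lambda_n)}\longrightarrow\Qb_k(u_1,\dots,u_k).
\]
Passing to the limit in \eqref{eq:alex} gives $B(u,v)^2\ge B(u,u)B(v,v)$ for all
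$u,v\in\U_k$ with $v\ge0$. This covers $v=\phi_k$.

For $v=\lambda_k$, apply this inequality to $v_m=\min\{\lambda_k,m\phi_k\}$. As
$m\to\infty$, we have $B(v_m,v_m)\uparrow B(v,v)$. Also $B(u,v_m)\to B(u,v)$ by
dominated convergence, since $B(|u|,\lambda_k)<\infty$ by symmetry and
\eqref{eq:consistent}.
\end{proof}

\subsubsection{From two coordinates to all coordinates}

\begin{lemma}\label{lem:pair}
If $Q$ is ergodic and $X_1,X_2$ are independent under $Q$, then $P=\Qb_1$ belongs
to $\M$ and $Q=P\circ\lambda$. Consequently, if $X_1,X_2$ are independent under
every ergodic distribution, then $\lambda\in\LdF$.
\end{lemma}

\begin{proof}
We show by induction that $\Qb_k=c_kP^k$ for constants $c_k\in(0,\infty)$. For
$k=2$, independence gives $\Qb_2=P\times P'$ for a measure $P'$. By symmetry,
$P(u)P'(\phi_2)=P(\phi_2)P'(u)$ for $u\in\U_2$, so $P'$ is a multiple of $P$.

Let $k\ge3$, and assume the claim for $k-1$. Put
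\[
N=\{u\in\U_k:P(u)=0\},\qquad v_m=\min\{\lambda_k,m\phi_k\}\quad(m\ge1).
\]
Since $0<P(\phi_k)\le1$, we have $\U_k=N\oplus\R\phi_k$. Fix $u\in N$. If
$w_3,\dots,w_k\in\U_k$ are strictly positive, then \eqref{eq:consistent} and the
induction hypothesis give $B(u,\lambda_k)=0$ and $B(\lambda_k,\lambda_k)>0$, in the
notation of Lemma \ref{lem:reverse}. That lemma yields
\begin{equation}\label{eq:neg}
\Qb_k(u,u,w_3,\dots,w_k)\le0.
\end{equation}
Replacing $w_j$ by $w_j+\epsilon\phi_k$ and letting $\epsilon\to0$ extends
\eqref{eq:neg} to all nonnegative $w_j\in\U_k$.

Now suppose $0\le w_j\le\phi_k$ for all $j$. Applying \eqref{eq:neg} with last
argument $w_k$, and then with $v_m-w_k\ge0$, we get
\[
0\ge\Qb_k(u,u,w_3,\dots,w_k)\ge\Qb_k(u,u,w_3,\dots,w_{k-1},v_m).
\]
By dominated convergence and \eqref{eq:consistent}, the right side tends to
$\Qb_{k-1}(u,u,w_3,\dots,w_{k-1})=0$. So equality holds in \eqref{eq:neg}. By
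linearity in the $w_j$, polarization in $u$, and symmetry, the form $\Qb_k$ on
$\U_k$ vanishes whenever two of its arguments lie in $N$.

Next let $t_m=P(v_m)/P(\phi_k)\ge1$. Since $v_m-t_m\phi_k\in N$,
\[
t_m\Qb_k(u,\phi_k,\dots,\phi_k)=\Qb_k(u,\phi_k,\dots,\phi_k,v_m)
\longrightarrow\Qb_{k-1}(u,\phi_k,\dots,\phi_k)=0.
\]
Hence $\Qb_k(u,\phi_k,\dots,\phi_k)=0$ as well. Expanding each argument in
$N\oplus\R\phi_k$ now gives $\Qb_k(u_1,\dots,u_k)=c_k\prod_iP(u_i)$ on $\U_k$, for
some $c_k\in(0,\infty)$. Taking $u_i=\phi_k\one{A_i}$ shows that $\Qb_k=c_kP^k$,
which completes the induction.

As $Q_k$ has mass one, $c_k\prod_{i\le k}P(\lambda_i)=1$ for every $k$. Thus
$P\in\M$ and $Q=P\circ\lambda$. The last assertion follows from Proposition
\ref{prop:decomp}, taking $\mu$ to be the law of the measurable map
$\omega\mapsto\Qb^{\,\omega}_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}

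Let $Q=P\circ\lambda$. Since $\widetilde P_{n,i}(A)=\Gamma_nF(X)$ for
$F(x)=\one{x_i\in A}$, we see from \eqref{eq:limit} that \eqref{eq:lln} holds at
index $i$ if and only if $X_i$ is independent of $\Ec_\infty$. This gives
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d).

Assume (d). After interchanging two indices, we may take $i=1$. Multiplying the
weights by constants changes neither $Q$ nor $R_\sigma$, so we may also assume
$P(\lambda_j)=1$ for all $j$. Then $\Qb_k=P^k$.

Let $Q^\omega$ be the components from Proposition \ref{prop:decomp}. By (d),
applied to a countable generating algebra of sets, $\Qb^{\,\omega}_1=P$ for almost
every $\omega$. For such $\omega$ and any $u\in\U_2$, \eqref{eq:consistent} gives
$\Qb^{\,\omega}_2(u,\lambda_2)=P(u)$ and
$\Qb^{\,\omega}_2(\lambda_2,\lambda_2)=1$. By Lemma \ref{lem:reverse},
\[
\Qb^{\,\omega}_2(u,u)\le P(u)^2.
\]
The average of the left side over $\omega$ is $\Qb_2(u,u)=P(u)^2$. So for each
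$u$, equality holds almost surely. By polarization, almost surely
\[
\Qb^{\,\omega}_2(\phi_2\one{A},\phi_2\one{A'})=P(\phi_2\one{A})\,P(\phi_2\one{A'})
\]
for all $A,A'$ in a countable generating algebra. Hence $Q_2^\omega=Q_2$, and
$X_1,X_2$ are independent under $Q^\omega$. Lemma \ref{lem:pair} gives
$Q^\omega=P\circ\lambda=Q$ for almost every $\omega$. Therefore $Q$ is ergodic,
which is (a). \qed

\subsection{Proof of Theorem \ref{thm:two}}

We prove a local statement, which will be used again later.

\begin{lemma}\label{lem:local}
Let $Q$ be ergodic and $K\subseteq\X$. Suppose $\Qb_2(u,u)\ge0$ for all
$u\in\U_2$ that vanish outside $K$. Then, for each $D\subseteq\X$, the function
$g_D(x)=Q(X_2\in D\mid X_1=x)$ is $Q_1$-almost everywhere constant on $K$.
\end{lemma}

\begin{proof}
We may assume $Q_1(K)>0$. Put $B=\Qb_2$ and $N=\{u\in\U_2:B(u,\phi_2)=0\}$, so
that $\U_2=N\oplus\R\phi_2$. By Lemma \ref{lem:reverse}, $-B$ is positive
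semidefinite on $N$.

Given $A\subseteq K$, choose $t$ such that $u=\phi_2\one{A}-t\phi_2\one{K}$ lies in
$N$. Then $B(u,u)\le0$, and so $B(u,u)=0$ by hypothesis. The Cauchy--Schwarz
inequality for $-B$ shows that $B(u,\cdot)$ vanishes on $N$, and hence on $\U_2$.
Take the second argument to be $\min\{\lambda_2,m\phi_2\}\one{D}$ and let
$m\to\infty$. This gives
\[
\int_Ag_D\,d\nu=t\int_Kg_D\,d\nu,\quad\text{where } d\nu=(\phi_2/\lambda_1)\,dQ_1.
\]
The choice $D=\X$ shows that $t=\nu(A)/\nu(K)$. Since $A$ is arbitrary, $g_D$
equals its $\nu$-average over $K$ almost everywhere on $K$.
\end{proof}

If $Q=\int(P\circ\lambda)\,d\mu(P)$, then the left side of \eqref{eq:psd} equals
$\int P(u)^2/(P(\lambda_1)P(\lambda_2))\,d\mu(P)$, which is nonnegative.
Conversely, suppose \eqref{eq:psd} always holds. By Lemma \ref{lem:local} with
$K=\X$, the variables $X_1,X_2$ are independent under every ergodic distribution.
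Lemma \ref{lem:pair} gives $\lambda\in\LdF$. \qed

\subsection{Proof of Theorem \ref{thm:loc}}

\subsubsection{Proof of $\Lsuf\subseteq\Lloc$}

Assume \eqref{eq:suff}, and choose $k$ for which the $k$th term is positive. Then
$H_k\ge\lambda_k\ge c\lambda_*$ for some $c>0$. The sets $K=\{H_k\le m\lambda_*\}$
increase to $\X$ as $m\to\infty$, so for large $m$ they meet the first two
requirements in \eqref{eq:loc}. Each term of the series in \eqref{eq:loc} is then
at least $c/m$ times the corresponding term in \eqref{eq:suff}.

\subsubsection{Recurrent sets}

For nonempty $K\subseteq\X$, define
\begin{equation}\label{eq:V}
v=\phi_2\one{K},\qquad c_i=\inf_K\frac{\lambda_i}{\phi_2},\qquad
V_i=\frac{c_i\,v(X_i)}{\lambda_i(X_i)}\in[0,1].
\end{equation}
We call $K$ \emph{recurrent} for $Q$ if $\sum_iV_i=\infty$ almost surely. The $V_i$
are local versions of the acceptance probabilities in the rejection sampler of
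\citet{BCRT}, and our swapping arguments build on the proofs of their Lemmas 6 and
10. The following lemma is proved in Appendix \ref{app:positive}.

\begin{lemma}\label{lem:positive}
If $K$ is recurrent for a $\lambda$-weighted exchangeable $Q$, then
$\Qb_2(u,u)\ge0$ for all $u\in\U_2$ that vanish outside $K$.
\end{lemma}

\subsubsection{Proof of $\Lloc\subseteq\LdF$}

Let $\lambda\in\Lloc$ and let $Q$ be ergodic. By Lemma \ref{lem:pair}, it suffices
to show that $X_1,X_2$ are independent. If they are not, then for some $D$ and $t$
the set $A=\{g_D>t\}$ satisfies $0<Q_1(A)<1$. Take $k$ and $K$ from \eqref{eq:loc},
applied with $P=Q_1$. Then $g_D$ is not almost everywhere constant on $K$, so $K$
is not recurrent, by Lemmas \ref{lem:local} and \ref{lem:positive}. The event
$\{\sum_iV_i=\infty\}$ belongs to $\Ec_\infty$, so ergodicity gives
$T=\sum_{i>k}V_i<\infty$ almost surely. We derive a contradiction.

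Let $Y=\prod_{l=2}^k\phi_k(X_l)/\lambda_l(X_l)\in(0,1]$. Since $Q_1(K)>0$, there
is a finite $M$ with
\[
\gamma=\E\left[\one{T\le M}\,Y\,\frac{v(X_1)}{\lambda_1(X_1)}\right]>0.
\]
For $i>k$, let $G_i=\one{T-V_i\le M}$, which does not depend on
$X_1,\dots,X_k$ or on $X_i$. Let $s_i=\|\lambda_i/H_k\|_{L^\infty(Q_1)}$. The laws
of $X_i$ and $X_1$ have the same null sets, so $H_k(X_i)/\lambda_i(X_i)\ge1/s_i$
almost surely. Using \eqref{eq:swap} with $I=\{1,i\}$, we obtain
\[
\frac{c_i}{s_i}\,\gamma
\le c_i\,\E\left[G_iY\,\frac{v(X_1)}{\lambda_1(X_1)}\,\frac{H_k(X_i)}{\lambda_i(X_i)}\right]
=\sum_{l=1}^k\E\left[G_iV_iY\,\frac{\lambda_l(X_1)}{\lambda_1(X_1)}\right].
\]
By \eqref{eq:swap} with $I=\{1,\dots,k\}$, the $l$th term on the right equals
\[
\E\bigg[G_iV_i\prod_{j\le k,\,j\ne l}\frac{\phi_k(X_j)}{\lambda_j(X_j)}\bigg]\le\E[G_iV_i].
\]
If some $G_i$ equals one, then $T\le M+1$. Hence $\sum_{i>k}G_iV_i\le M+1$, and
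\[
\gamma\sum_{i>k}\frac{c_i}{s_i}\le k(M+1).
\]
Since $c_i\ge\inf_K(\lambda_i/H_k)$, this contradicts \eqref{eq:loc}. \qed

\subsection{Proof of Theorem \ref{thm:strict}}

The equality is Theorem \ref{thm:equiv}, and the inclusions are Theorem
\ref{thm:known}. Proposition \ref{prop:threshold} with $a=2$ gives $\LdF\ne\Lzo$.
By Propositions \ref{prop:threshold} and \ref{prop:paths}, neither $\LdF$ nor
$\Lzo$ is closed under comparability. So \eqref{eq:stable} gives $\Lsuf\ne\LdF$
and $\Lzo\ne\Lnec$. It remains to prove the two propositions.

\subsubsection{A way to verify the zero-one law}

For $X\sim P\circ\lambda$ and $B\in\Ec_\infty$, let $\psi_B(x)$ be the probability
that $(x,X_2,X_3,\dots)\in B$. By Theorem \ref{thm:equiv}, $\Ec_\infty$ is trivial
if every $\psi_B$ is $P$-almost everywhere constant. We check this with a coupling
lemma in the spirit of \citet{AP}, proved in Appendix \ref{app:insert}. For a
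measure $\nu$ on $\X^n$, let $\sym\nu$ be its average over all permutations of the
coordinates.

\begin{lemma}\label{lem:insert}
Let $X\sim P\circ\lambda$, and let $\rho$ be a distribution on $\X$. Suppose there
are disjoint nonempty finite blocks $I_1,I_2,\ldots\subseteq\{2,3,\dots\}$,
distributions $\nu_r$ on $\X^{|I_r|-1}$, and numbers $q_r\ge0$ with
$\sum_rq_r=\infty$, such that
\[
\sym\bigg(\prod_{i\in I_r}(P\circ\lambda_i)\bigg)\ge q_r\sym(\rho\times\nu_r)
\quad\text{for all $r$.}
\]
Then every $\psi_B$ is $\rho$-almost everywhere constant.
\end{lemma}

For a singleton block $I_r=\{i\}$, the hypothesis reads
$P\circ\lambda_i\ge q_r\rho$.

\subsubsection{Proof of Proposition \ref{prop:threshold}}

Write $K_m=\X_1\cup\dots\cup\X_m$ and $J_i=\pi(X_i)$.

\paragraph{The zero-one law holds for all $a$.}
Let $P\in\M$, $p_j=P(\X_j)$ and $Z_i=P(\lambda_i)$. Then
$Z_1=\sum_jp_j/j<\infty$, and $Z_i\le\sum_{j<i}p_j+aip_i+Z_1$ for $i\ge2$. Since
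$\sum_{i>j}i^{-2}\le1/j$,
\[
\sum_{i\ge2}\frac{Z_i}{i^2}\le(2+a)Z_1<\infty.
\]
The inequality $2/i\le Z_i/i^2+1/Z_i$ now shows that $\sum_i1/Z_i=\infty$.

Fix $m$ with $P(K_m)>0$, and let $\rho=P(\,\cdot\,\cap K_m)/P(K_m)$. For $i>m$ we
have $\lambda_i=1$ on $K_m$, so $P\circ\lambda_i\ge(P(K_m)/Z_i)\rho$. By Lemma
\ref{lem:insert}, every $\psi_B$ is $P$-almost everywhere constant on $K_m$.
Letting $m\to\infty$ gives $\lambda\in\Lzo$.

\paragraph{The de Finetti property fails for $a>1$.}
As in Example 1 of \citet{BCRT}, we build a distribution on a single orbit. Let
$z=(z_1,z_2,\dots)$. We claim that
\begin{equation}\label{eq:orbit}
Z=\sum_{\sigma\in\Sc_\infty}R_\sigma(z)<\infty.
\end{equation}
Given this, $Q=Z^{-1}\sum_\sigma R_\sigma(z)\delta_{z^\sigma}$ satisfies
\eqref{eq:change}, because $R_{\sigma\tau}(z)=R_\sigma(z)R_\tau(z^\sigma)$. We have
$Q(J_1=J_2)=0$, whereas every $P\circ\lambda$ gives this event positive
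probability. So $Q$ is not a mixture of weighted i.i.d.\ distributions.

To prove \eqref{eq:orbit}, give the step $i\to j$, for $i\ne j$, the weight
$m_{ij}=\lambda_i(z_j)/\lambda_i(z_i)\le1$. The weight $m(C)$ of a walk or cycle
$C$ is the product of the weights of its steps. Since $R_\sigma(z)$ is the product
of the weights of the nontrivial cycles of $\sigma$, we have $Z\le\prod_C(1+m(C))$,
where $C$ ranges over cycles of length at least two. It is therefore enough to
show that $\sum_Cm(C)<\infty$.

A cycle that avoids $1$ and has largest element $j$ contains a step $i\to j$ with
$2\le i<j$, so its weight is at most $j^{-j}$. There are at most $j!$ such cycles,
and $\sum_jj!\,j^{-j}<\infty$.

For cycles through $1$, let $h_j=j^{1/a-1}$. This sequence is decreasing, and
$h_1=1$. For $i\ge2$,
\[
\sum_{j\ne i}m_{ij}h_j
\le\frac1{ai}\bigg(\sum_{j<i}h_j+h_i\sum_{j>i}j^{-j}\bigg)
\le\frac1{ai}\sum_{j\le i}h_j
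\le\frac1{ai}\int_0^it^{1/a-1}\,dt=h_i.
\]
By induction on $r$, the walks of length at most $r$ that start at $i$ and end at
their first visit to $1$ have total weight at most $h_i$. So the cycles through
$1$ have total weight at most
$\sum_{j\ge2}m_{1j}h_j=\sum_{j\ge2}j^{1/a-2}<\infty$. This proves
\eqref{eq:orbit}.

\paragraph{The de Finetti property holds for $a\le1$.}
Let $Q$ be ergodic, and choose a label $b$ such that $E=\{J_1=b\}$ has positive
probability. The count $N=\#\{i:J_i=b\}$ is $\Ec_\infty$-measurable, so it is
almost surely constant. We first show that $N=\infty$.

Suppose that $N<\infty$. For $i>b$, applying \eqref{eq:change} to the transposition
of $1$ and $i$ gives
\[
Q(J_i=b)=b\,\E\left[\one{E}\,\frac{\lambda_1(X_i)}{\lambda_i(X_i)}\right]
\ge\frac bi\,Q(E\cap\{J_i\ne i\}).
\]
The left side is summable in $i$. Hence the random set $G=\{j>b:J_j=j\}$ satisfies
\begin{equation}\label{eq:thin}
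\sum_{j\notin G}\frac1j<\infty\quad\text{almost surely on $E$.}
\end{equation}

For a nonempty finite set $I=\{j_1>\dots>j_r\}$ of integers larger than $b$, let
\[
D_I=\{J_1=j_1,\ J_{j_1}=j_2,\ \dots,\ J_{j_{r-1}}=j_r,\ J_{j_r}=b\}.
\]
These events are disjoint, because $I$ can be read off by following
$J_1,J_{J_1},\dots$ until $b$ first appears. Let $\sigma$ be the cycle
$1\mapsto j_1\mapsto\dots\mapsto j_r\mapsto1$. Then $X^\sigma\in D_I$ exactly when
$E$ occurs and $I\subseteq G$. In that case
$R_\sigma(X)=(b/j_1)\prod_{j\in I}(aj)^{-1}$. Summing \eqref{eq:change} over $I$,
and grouping by the largest element, gives
\begin{equation}\label{eq:chains}
1\ge\sum_IQ(D_I)
=b\,\E\bigg[\one{E}\sum_{j\in G}\frac1{aj^2}\prod_{l\in G,\,l<j}\Big(1+\frac1{al}\Big)\bigg].
\end{equation}
Since $a\le1$ and $\prod_{l<j}(1+1/l)=j$, the product in \eqref{eq:chains} is at
least $j\prod_{l\notin G}(1+1/l)^{-1}$. By \eqref{eq:thin}, almost surely on $E$
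this last product is positive and $\sum_{j\in G}1/j=\infty$. So the right side of
\eqref{eq:chains} is infinite, a contradiction.

Thus $N=\infty$. Now take $K=K_m$ in \eqref{eq:V}, with $m\ge b$. For $i>m$ we have
$c_i\ge1$, so $V_i\ge\phi_2(z_b)>0$ whenever $J_i=b$. Hence $K_m$ is recurrent. By
Lemmas \ref{lem:local} and \ref{lem:positive}, each $g_D$ is almost everywhere
constant on every such $K_m$, and therefore on $\X$. So $X_1,X_2$ are independent,
and Lemma \ref{lem:pair} gives $\lambda\in\LdF$. \qed

\subsubsection{Proof of Proposition \ref{prop:paths}}

We join each pair of labels by many long paths, and attach weight functions to the
edges. A parameter $\kappa$ controls how easily an observation moves along an edge.
When $\kappa=1$, movement along entire paths is common enough to hide the value of
$X_1$ in the unordered sample. When $\kappa$ is small, the movement can be
reconstructed from the sample, and this reveals $X_1$.

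\paragraph{The construction.}
Let $e_j=2^j\one{\X_j}$. List pairs $(s_n,t_n)$ of distinct labels so that each
pair appears infinitely often and $(s_1,t_1)=(1,2)$. At stage $n$, put $L=n+1$ and
choose $4^L$ paths from $s_n$ to $t_n$, each with $L$ edges. Their interior vertices
are labels that are distinct from each other, from $s_n$ and $t_n$, and from all
labels used at earlier stages. Let $W_n$ be the finite set of labels on these
paths, endpoints included. For $\kappa\in(0,1]$, stage $n$ contributes:
\begin{itemize}
\item a \emph{vertex weight} $\eta_n+e_j$, for each $j\in W_n$;
\item an \emph{edge weight} $\epsilon_n+e_j+\kappa2^{-m}e_{j'}$, for each ordered
pair $(j,j')$ of neighbors on one of the stage-$n$ paths and each $m=0,\dots,M_n$.
\end{itemize}
Here $\eta_n=4^{-L}/|W_n|$, the integer $M_n$ satisfies
$2^{M_n}\eta_n\ge2^{\max W_n}$, and $\epsilon_n$ is $\eta_n$ divided by the number
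of edge weights at stage $n$. None of these choices depends on $\kappa$.

Let $\lambda^\kappa$ consist of $\lambda^\kappa_1\equiv1$, followed by the weights
of stage 1, those of stage 2, and so on. All the sequences $\lambda^\kappa$ are
comparable.

\paragraph{The zero-one law holds for $\kappa=1$.}
Let $\lambda=\lambda^1$ and $P\in\M$. Since $\lambda_1\equiv1$, we may normalize $P$
to be a distribution.

Suppose first that, for infinitely many $n$, some $j\in W_n$ has $P(e_j)<\eta_n$.
The corresponding vertex weights satisfy $P\circ\lambda_i\ge P/2$, so Lemma
\ref{lem:insert} applies with $\rho=P$, and $\Ec_\infty$ is trivial.

Otherwise, for all large $n$ and all $j\in W_n$,
\begin{equation}\label{eq:range}
\epsilon_n\le\eta_n\le P(e_j)\le2^{M_n}\eta_n.
\end{equation}
In particular every $\X_j$ has positive mass, and we write
$P^{(j)}=P(\,\cdot\mid\X_j)$. Consider an edge at such a stage, with its endpoints
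ordered so that $P(e_j)\le P(e_{j'})$. By \eqref{eq:range}, there is
$m\in\{0,\dots,M_n\}$ with $P(e_j)\le2^{-m}P(e_{j'})\le2P(e_j)$. The corresponding
edge weight $\lambda_i$ has $P(\lambda_i)\le4P(e_j)$, and so
\[
P\circ\lambda_i\ge\tfrac14\big(P^{(j)}+P^{(j')}\big).
\]
For a path $j_0,\dots,j_L$, form a block by taking one such index for each edge.
The joint law of this block dominates
\[
4^{-L}\big(P^{(j_0)}\times\dots\times P^{(j_{L-1})}+P^{(j_1)}\times\dots\times P^{(j_L)}\big).
\]
This measure has the same symmetrization as
$2\cdot4^{-L}\,\rho\times P^{(j_1)}\times\dots\times P^{(j_{L-1})}$, where
$\rho=(P^{(j_0)}+P^{(j_L)})/2$.

Now fix labels $s\ne t$. Each large stage with $(s_n,t_n)=(s,t)$ supplies $4^L$
disjoint blocks, which together contribute $2$ to the sum $\sum_rq_r$ in Lemma
\ref{lem:insert}. There are infinitely many such stages, so every $\psi_B$ is
$P$-almost everywhere constant on $\X_s\cup\X_t$. As $s$ and $t$ are arbitrary,
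$\psi_B$ is $P$-almost everywhere constant. Thus $\lambda^1\in\Lzo$.

\paragraph{The zero-one law fails for $\kappa=2^{-12}$.}
Let $P=\sum_j2^{-j}\delta_{z_j}$, so that $P(e_j)=1$ for all $j$, and let
$Q=P\circ\lambda^\kappa$. A coordinate with weight
$\epsilon_n+e_j+\kappa2^{-m}e_{j'}$ can be generated by choosing one of three
outcomes, with probabilities proportional to $\epsilon_n$, $1$ and $\kappa2^{-m}$:
a \emph{stray} draw from $P$, the \emph{default} value $z_j$, or the value
$z_{j'}$, which we call a \emph{move} from $j$ to $j'$. A coordinate with a vertex
weight is likewise either stray or default. The probability that some coordinate
is stray is at most $\sum_n2\cdot4^{-n-1}=1/6$.

Call an edge \emph{active} if one of its coordinates makes a move. Edges are active
independently, each with probability at most $4\kappa=2^{-10}$. So a path with $L$
edges has at least $L/2$ active edges with probability at most
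$2^L2^{-5L}=16^{-L}$. Summing over all paths gives at most
$\sum_n4^{-n-1}=1/12$. Let $\mathcal G$ be the event that no coordinate is stray
and that fewer than half of the edges on each path are active. Then $\mathcal G$
has probability at least $3/4$, and is independent of $X_1$.

Let $k$ be the last index of stage $n$, and let $J_1=\pi(X_1)$. We claim that, on
$\mathcal G\cap\{J_1\in\{1,2\}\}$, the label $J_1$ is a fixed function of the label
counts of $X_1,\dots,X_k$. First subtract from these counts the deterministic
counts that $X_2,\dots,X_k$ would produce if they all took their default values.
For a stage-$n$ path $j_0,\dots,j_L$, let $f_r$ be the number of moves from
$j_{r-1}$ to $j_r$ minus the number in the opposite direction. An interior label
$j_r$ lies on no other path of stages $1,\dots,n$, and is not $1$ or $2$. Its
corrected count is therefore $f_r-f_{r+1}$. This determines $(f_1,\dots,f_L)$ up to
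a common additive constant. More than half of the $f_r$ are zero, so the constant
is determined too. We can thus remove the effect of all stage-$n$ moves from the
counts. Repeating this for stages $n-1,\dots,1$ leaves only the contribution of
$X_1$, which proves the claim.

Hence, for infinitely many $k$, there is an event $B_k\in\Ec_k$ with
\[
Q(B_k\mid J_1=1)\ge\tfrac34,\qquad Q(B_k\mid J_1=2)\le\tfrac14.
\]
If $\Ec_\infty$ were trivial, then $Q(J_1=b\mid\Ec_k)\to Q(J_1=b)$ in $L^1$ by
\eqref{eq:limit}. This would force $Q(B_k\mid J_1=b)-Q(B_k)\to0$ for $b=1,2$,
contradicting the display. So $\lambda^\kappa\notin\Lzo$. \qed

\appendix

\section{Proofs of supporting results}

\subsection{Proof of Proposition \ref{prop:decomp}}\label{app:decomp}

Let $\mathcal F$ be the set of indicators of a countable algebra that generates the
Borel sets of $\X^\infty$. For $F\in\mathcal F$ and $B\in\Ec_\infty$, apply
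\eqref{eq:change} to $F\one{B}$. This shows that $F(X)$ and
$F(X^\sigma)R_\sigma(X)$ have the same conditional expectation given
$\Ec_\infty$. There are countably many pairs $(F,\sigma)$, so almost every
$Q^\omega$ satisfies \eqref{eq:change} for all $F\in\mathcal F$, and hence for all
$F\ge0$.

For $F\in\mathcal F$, the function $F^*=\limsup_n\Gamma_nF$ is bounded and
$\Ec_\infty$-measurable. Its conditional variance given $\Ec_\infty$ is therefore
zero. So for almost every $\omega$, every $F^*$ is $Q^\omega$-almost surely
constant. By \eqref{eq:limit} applied to $Q^\omega$, the function $F^*$ is a version
of $\E_{Q^\omega}[F\mid\Ec_\infty]$. Under $Q^\omega$, then, $\Ec_\infty$ is
independent of a generating algebra. It is thus independent of itself, and so is
trivial. \qed

\subsection{Proof of Lemma \ref{lem:positive}}\label{app:positive}

We use the notation \eqref{eq:V}. After scaling, $u=fv$ with $|f|\le1$. Fix
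$n\ge4$, and put
\[
\alpha=\frac{v(X_1)v(X_2)}{\lambda_1(X_1)\lambda_2(X_2)}\in[0,1],\qquad S=\sum_{i=3}^nV_i.
\]
For $i,j\in\{3,\dots,n\}$, define
\[
s_{ij}=\frac{V_iV_j}{(S+2)^2},\qquad
t_{ij}=\frac{V_iV_j\,\one{i\ne j}}{(S-V_i-V_j+2)^2}.
\]
For $i\neq j$, the denominator of $t_{ij}$ does not depend on $X_1,X_2,X_i,X_j$. So
\eqref{eq:swap} with $I=\{1,2,i,j\}$ gives
\begin{equation}\label{eq:double}
\E\Big[\alpha f(X_1)f(X_2)\sum_{i,j}t_{ij}\Big]=\E\Big[\alpha\sum_{i,j}t_{ij}f(X_i)f(X_j)\Big].
\end{equation}
Since $S\le S-V_i-V_j+2\le S+2$, we have $\sum_{i,j}t_{ij}\le1$, and
$t_{ij}\ge s_{ij}$ for $i\ne j$. Hence
\[
\sum_{i,j}|t_{ij}-s_{ij}|\le1-\sum_{i,j}s_{ij}+2\sum_is_{ii}
\le1-\frac{S^2-2S}{(S+2)^2}\le\frac6{S+2}.
\]
By recurrence, $S\to\infty$ almost surely as $n\to\infty$, and so
$\sum_{i,j}t_{ij}\to1$. By bounded convergence, the left side of \eqref{eq:double}
tends to $\Qb_2(u,u)$, while the right side differs by $o(1)$ from
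\[
\E\bigg[\frac{\alpha}{(S+2)^2}\Big(\sum_{i=3}^nV_if(X_i)\Big)^2\bigg]\ge0.
\]
Therefore $\Qb_2(u,u)\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:insert}}\label{app:insert}

By hypothesis, $q_r\le1$, and the law of block $r$ has the same symmetrization as
$q_r(\rho\times\nu_r)+(1-q_r)\tau_r$ for some distribution $\tau_r$. Fix $n$, and
replace the law of each block $r\le n$ by this mixture. Since $B$ is invariant
under permutations within these blocks, $\psi_B$ is unchanged. Draw $X_1$
independently from $\rho$.

Let $N$ be the number of blocks $r\le n$ that use the first mixture component. Let
$Y_1,\dots,Y_N$ be the first coordinates of those blocks, and let $Y_0=X_1$. Given
the mixture choices and all other coordinates, $Y_0,\dots,Y_N$ are i.i.d.\ from
$\rho$, and $\one{B}$ is a symmetric function of them. With
$f=\psi_B-\rho(\psi_B)$, which satisfies $|f|\le1$ and $\rho(f)=0$, we obtain
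\[
\operatorname{Var}_\rho(\psi_B)=\E[f(Y_0)\one{B}]
=\E\bigg[\frac{\one{B}}{N+1}\sum_{l=0}^Nf(Y_l)\bigg]\le\E\big[(N+1)^{-1/2}\big].
\]
The variable $N$ is a sum of independent Bernoulli$(q_r)$ variables, $r\le n$. As
$\sum_rq_r=\infty$, the right side tends to zero as $n\to\infty$. \qed

\section{Proof of Corollary \ref{cor:cases}}\label{app:cases}

By Theorems \ref{thm:known} and \ref{thm:loc}, we always have
$\Lloc\subseteq\LdF\subseteq\Lzo\subseteq\Llln\subseteq\Lnec$.

\subsection{Finite spaces}

Let $\lambda\in\Lnec$. Let $P$ be a distribution with support $S$ and smallest
positive mass $p$, and let $0<P(A)<1$. Since $P(\lambda_i)\ge p\max_S\lambda_i$,
\[
\min\{(P\circ\lambda_i)(A),(P\circ\lambda_i)(A^c)\}
\le\frac1p\sum_{x\in S\cap A}\ \sum_{y\in S\setminus A}
\frac{\min\{\lambda_i(x),\lambda_i(y)\}}{\max_S\lambda_i}.
\]
By \eqref{eq:nec}, the sum over $i$ of the last fraction diverges for some pair
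$(x,y)$; this step also appears in Lemma 7 of \citet{BCRT}. As $\lambda_1$ is
bounded away from zero and infinity, \eqref{eq:loc} holds with $K=\{x,y\}$ and
$k=1$.

\subsection{Exponential tilts}

Let $C_k$ be the convex hull of $\theta_1,\dots,\theta_k$. Suppose that, for some
$k$, we have $\theta_i\in C_k$ for infinitely many $i$. For these $i$,
$\phi_k\le\lambda_i\le H_k$. With $K=\{H_k\le m\phi_k\}$, infinitely many terms in
\eqref{eq:loc} are therefore at least $1/m$. These sets increase to $\R^d$ as
$m\to\infty$, so $\lambda\in\Lloc$.

Suppose instead that each $C_k$ contains $\theta_i$ for only finitely many $i$. For
all $i$ beyond some $i_0$, there is a largest $k(i)\ge1$ with
$\theta_i\notin C_{k(i)}$, and $k(i)\to\infty$. Strictly separating $\theta_i$ from
$C_{k(i)}$, and scaling the separating vector, gives $x_i\ne0$ with
$\lambda_i(x_i)\ge4^iH_{k(i)}(x_i)$. Define
\[
P=\delta_0+\sum_{i>i_0}\frac{2^{-i}}{H_{k(i)}(x_i)}\,\delta_{x_i}.
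\]
For each $j$, we have $\lambda_j\le H_{k(i)}$ for all but finitely many $i$, so
$P\in\M$. For $i>i_0$, we have $P(\lambda_i)\ge2^i$, and hence
$(P\circ\lambda_i)(\{0\})\le2^{-i}$. Thus \eqref{eq:nec} fails for $A=\{0\}$, and
$\lambda\notin\Lnec$. \qed

\end{document}
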